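\documentclass{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\cR{\mathcal{R}}
\def\CH{\mathrm{CH}}
\def\GL{\mathrm{GL}}
\def\Sym{\operatorname{Sym}}
\def\Res{\operatorname{Res}}
\def\NH{\mathsf{NH}_{n,d}}
\def\SH{\mathsf{SH}^{\mu}_{n,d}}
\def\MH{\mathsf{MH}^{k}_{n,d}}

\title{The Chow rings of stacks of mildly singular hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the rational Chow ring of the stack of degree $d$ hypersurfaces in $\PP^n$ with ADE singularities, or with singular points of bounded Tjurina number, vanishes above a codimension independent of $n$ and $d\geq3$, with finitely many exceptions. For nodal hypersurfaces other than plane cubics, we show that the ring is $\Q[\delta]/(\delta^4)$. We deduce a uniform bound on the number of moduli of a complete family.
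\end{abstract}

\tableofcontents

\section{Introduction}

We work over $\C$, with rational Chow groups, and fix $n\geq 2$ and $d\geq 3$. A \emph{family of hypersurfaces} over a scheme $B$ is a Brauer--Severi scheme $\mathsf P\to B$ of relative dimension $n$ together with a relative effective Cartier divisor of degree $d$. These families form an algebraic stack. We consider three open substacks, defined by a condition at each singular point of each fiber:
\begin{enumerate}
\item[(i)] $\NH$: the point is a node, that is, an ordinary double point;
\item[(ii)] $\SH$: the point is simple (of type ADE) or has Tjurina number at most $\mu$;
\item[(iii)] $\MH$: the point has multiplicity at most $k$.
\end{enumerate}
The number of singular points is not restricted.

For the moduli space of smooth curves, Looijenga \cite{Loo} showed that tautological classes vanish in codimension greater than $g-2$. This contains the theorem of Diaz \cite{Diaz} that a complete family of smooth curves has at most $g-2$ moduli. Our aim is to prove statements of this kind for singular hypersurfaces. Here the bounds depend only on the singularities allowed, and not on the degree or the dimension.

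Our starting point is the work of Cela, Urundolil Kumaran and Yan \cite{CUY}, who found that $\CH^*(\mathsf{NH}_{2,d})=\Q[c_1]/(c_1^4)$ for $d\geq4$. Smooth hypersurfaces and complete intersections are treated by Di Lorenzo \cite{DL}. The other computations with singular fibers that we know of concern particular pairs $(n,d)$. Berdnikov, Gorinov and Konovalov \cite{BGK} determined the cohomology for nodal plane cubics, plane quartics and cubic surfaces. Plane quartics with further singularities are studied by Ascher--Lee \cite{AL} and Dolgikh--Gorinov \cite{DG}, and plane sextics with simple singularities by Canning--Oprea--Pandharipande \cite{COP}.

\subsection{Results and methods}

All our rings are quotients of $\CH^*(\mathrm{BGL}_{n+1})=\Q[c_1,\dots,c_{n+1}]$, see \S\ref{sec:prelim}. The main result is the following.

\begin{theorem}\label{thm:uniform}
For every $\mu$ there is an integer $N(\mu)$ such that, for all but finitely many pairs $(n,d)$,
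\[
\CH^i(\SH)=0\qquad\text{for } i>N(\mu).
\]
In particular, the dimensions of these rings are bounded.
\end{theorem}

Some exceptions are necessary, since the ring of nodal plane cubics has infinite dimension \cite{CUY}. For the other two stacks we determine the ring.

\begin{theorem}\label{thm:nodal}
If $(n,d)\neq(2,3)$, then
\[
\CH^*(\NH)=\Q[\delta]/(\delta^4),
\]
where $\delta=-d(d-1)^nc_1$ is the class of the divisor of singular hypersurfaces.
\end{theorem}

\begin{theorem}\label{thm:mult}
If $k\geq1$ and $d>2k$, then $\CH^*(\MH)$ is a complete intersection, with the relations \eqref{eq:multrel}. It has the same Hilbert series as the Chow ring of the Grassmannian $\mathrm{Gr}\big(n+1,\binom{n+k}{n}\big)$.
\end{theorem}

The \emph{number of moduli} of a family over a variety $B$ is the codimension in $B$ of the locus of fibers projectively equivalent to a general one. The family is \emph{complete} if $B$ is.

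\begin{theorem}\label{thm:complete}
\begin{enumerate}
\item[(i)] The number of moduli of a complete family in $\SH$ is bounded in terms of $\mu$ alone.
\item[(ii)] A complete family of nodal hypersurfaces has at most three moduli. The bound is attained by cubic surfaces.
\item[(iii)] A complete family of nodal plane curves has at most two moduli.
\end{enumerate}
\end{theorem}

We now explain the proof of Theorem \ref{thm:uniform}. As in \cite{CUY}, relations come from pushing forward classes on incidence varieties. For fixed $n$, Theorem \ref{thm:mult} gives a bound independent of $d$. The difficulty is that the number of generators grows with $n$. Uniformity in $n$ does depend on the singularities. Simple singularities have corank at most two, but if all points of corank at most two are allowed, the ring is nonzero in codimension about $n$ (Proposition \ref{prop:corank}).

The geometric step is Proposition \ref{prop:key}. It says that the class of a line in the kernel of the Hessian satisfies a monic equation that does not depend on $n$ or $d$. This gives a single system of relations with parameters $n$ and $d$. A nonzero solution of the system produces a meromorphic function that satisfies two functional equations, one for a dilation and one for a reflection. We show that these are incompatible for large $n$, and a Noetherian argument then gives the uniform bound. The constant $N(\mu)$ obtained this way is not explicit.

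The characteristic classes we use are Kazarian's Legendre classes \cite{Kaz}. Ideals of classes supported on singularity loci go back to Pragacz \cite{Pra} and Feh\'er--Rim\'anyi \cite{FR}. In Appendix \ref{app} we show that the rings in Theorems \ref{thm:nodal} and \ref{thm:mult} inject into cohomology.

\section{Preliminaries}\label{sec:prelim}

\subsection{Description as quotient stacks}

Let $V$ be a vector space of dimension $m=n+1$, and put $\GL=\GL(V)$ and $S=\Sym^dV^\vee$. Each of our stacks is $[\PP U/\mathrm{PGL}(V)]$ for an invariant open set $U\subseteq S\smallsetminus 0$. The stack $[U/\GL]$ is a $\mu_d$-gerbe over it, so both have the rational Chow ring
\[
R_U=\CH^*_{\GL}(U)
\]
(see \cite{EG}, and \cite{CUY} for $n=2$). By excision, $R_U$ is a quotient of $\CH^*_{\GL}(S)=\Q[c]$, where $c_i=c_i(V)$. If $Y\to S$ is proper and equivariant with image $S\smallsetminus U$, then the ideal of relations is the image of $\CH_*^{\GL}(Y)$.

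\subsection{A residue formula}

Let $s_1,\dots,s_m$ be the Chern roots of $V^\vee$, and let $p_j=\sum s_i^j$, so that $p_0=m$ and $p_1=-c_1$. Set
\[
y=-\frac1{d-1},\qquad \alpha=\frac d2-1,\qquad \beta=\frac d2,\qquad \chi(z)=\prod_i(z-s_i).
\]
Note that $|y|\leq 1/2$ and $0<\alpha<\beta$. We expand all rational functions at infinity, and $\Res_z$ denotes the coefficient of $z^{-1}$. With $h=c_1(\OO(1))$, the pushforward of $f(h)$ along $\PP(V)$ is $\Res_z(f/\chi)$.

Let
\[
\Sigma=\{(p,F): F\text{ is singular at }p\}\subseteq \PP(V)\times S.
\]
This is the kernel of a surjection of vector bundles $S\otimes\OO\to V^\vee(d-1)$, so its class is $\prod_i((d-1)h+s_i)$. For $f\in\Q[c][z]$, the projection $\sigma:\Sigma\to S$ therefore satisfies
\begin{equation}\label{eq:push}
\sigma_*f(h)=(d-1)^m\Res_z(fG),
\end{equation}
where
\begin{equation}\label{eq:G}
G(z)=\prod_i\frac{z-ys_i}{z-s_i}=\frac{y^m\chi(z/y)}{\chi(z)}=\exp\sum_{j\geq1}\frac{(1-y^j)p_j}{jz^j}.
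\end{equation}
Since $\sigma$ is birational onto the discriminant, $f=1$ gives $\delta=-d(d-1)^nc_1$.

A subscript $U$ will denote restriction over $U$. Applying \eqref{eq:push} to $z^if$ for all $i\geq0$, we obtain:
\begin{equation}\label{eq:principle}
\text{if $f(h)=0$ on $\Sigma_U$, then $fG$ is a polynomial in $z$ over $R_U$.}
\end{equation}

\section{The Chow ring of $\MH$}

We begin with the case in which the excluded singularities are cut out by linear conditions.

\begin{proof}[Proof of Theorem \ref{thm:mult}]
A point has multiplicity greater than $k$ exactly when all partial derivatives of order $k$ vanish there. The corresponding incidence variety is the kernel of a surjection $S\otimes\OO\to\Sym^kV^\vee\otimes\OO(d-k)$. Its class is $E(h)$, where
\[
E(z)=\prod_{|I|=k}\big((d-k)z+\langle I,s\rangle\big)
\]
has degree $D=\binom{n+k}{n}$. Thus the ideal of relations is generated by
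\begin{equation}\label{eq:multrel}
\Res_z\big(z^{i-1}E/\chi\big),\qquad i=1,\dots,m,
\end{equation}
which have degrees $D-m+i$.

Suppose that these vanish at $s\in\C^m$. Then $\chi$ divides $E$, so for each $i$ there is an $I$ with $(d-k)s_i+\langle I,s\rangle=0$. Taking $|s_i|$ maximal and using $d-k>k$, we get $s=0$. Hence \eqref{eq:multrel} is a regular sequence. The Hilbert series of the quotient is $\prod_{i=1}^m(1-t^{D-m+i})/(1-t^i)$, which is that of $\mathrm{Gr}(m,D)$.
\end{proof}

\section{The Chow ring of $\NH$}

\subsection{The kernel of the Hessian}

On $\Sigma$, let $T$ and $L$ be the pullbacks of $T_{\PP(V)}$ and $\OO(d)$, and put $u=c_1(L)=dh$. The Hessian is a symmetric map $T\to T^\vee\otimes L$. The dimension of its kernel is the \emph{corank} of the singular point. Consider
\[
\begin{tikzcd}
K=\{(p,\ell,F):\ell\subseteq\ker\mathrm{Hess}_pF\}\arrow{r}{\eta}\arrow{d}&\Sigma\arrow{r}{\sigma}\arrow{d}&S\\
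\PP(T_{\PP(V)})\arrow{r}&\PP(V)
\end{tikzcd}
\]
where $\ell$ is a line. The horizontal maps are proper. The vertical maps are vector bundles, because every $2$-jet is realized by some $F$.

Let $\tau_1,\dots,\tau_n$ be the Chern roots of $T^\vee$, each shifted by $u/2$. By the Euler sequence, $\sum\tau_i^j=\pi_j(h)$, where
\begin{equation}\label{eq:pi}
\pi_j(z)=\sum_{i=0}^j\binom ji(\alpha z)^{j-i}p_i-(\beta z)^j.
\end{equation}
Likewise $\prod_i(w+\tau_i)/(w-\tau_i)=\Phi(h,w)$, where
\begin{equation}\label{eq:Phi}
\Phi(z,w)=\exp\sum_{j\text{ odd}}\frac{2\pi_j(z)}{jw^j}
=(-1)^m\,\frac{\chi(-w-\alpha z)}{\chi(w-\alpha z)}\cdot\frac{w-\beta z}{w+\beta z}.
\end{equation}

Put $\xi=c_1(\ell^\vee)+u/2$. On $\PP(T)$ we have $\prod_i(\xi-\tau_i)=0$. The subvariety $K\subseteq\PP(T)$ is the zero locus of a regular section of $\ell^\vee\otimes T^\vee\otimes L$, so it has class $\prod_i(\xi+\tau_i)$. Therefore
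\begin{equation}\label{eq:eta}
\eta_*(\xi^j)=\Res_w\big(w^j\,\Phi(h,w)\big)\qquad(j\geq0).
\end{equation}

\subsection{Computation of $\CH^*(\NH)$}

\begin{proof}[Proof of Theorem \ref{thm:nodal}]
Let $U$ be the locus of nodal forms. Its complement is the image of $K$. The coefficients of the negative powers of $w$ in $\Phi$ generate the same ideal as the $\pi_j$ with $j$ odd. By \eqref{eq:push} and \eqref{eq:eta}, the ideal of relations is thus generated by the elements
\[
\Res_z(z^i\pi_jG),\qquad i\geq0,\ j\text{ odd},
\]
of degrees $i+j+1$. In degree $3$ this ideal is spanned by two elements, while $\Q[c]$ has dimension three. So $R_U$ is nonzero in degree $3$.

We now compute in $R_U$. Let $M=n(d-2)-2$, which is positive as $(n,d)\neq(2,3)$. Then $m\alpha-\beta=M/2$, and
\[
\pi_1=\tfrac M2(z-\rho),\qquad\text{where }\rho=-2p_1/M.
\]
The relations with $j=1$ say that $(z-\rho)G$ is a polynomial. So $G=(z-\rho')/(z-\rho)$ for some $\rho'$, and \eqref{eq:G} gives $(1-y^j)p_j=\rho^j-\rho'^j$. For $j=1$ this reads $\rho'=\kappa\rho$ with $\kappa=1+(1-y)M/2>1$. Hence
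\begin{equation}\label{eq:gamma}
p_j=\gamma_j\rho^j,\qquad \gamma_j=\frac{1-\kappa^j}{1-y^j}<0\qquad(j\geq1),
\end{equation}
and $\rho$ generates $R_U$.

Finally, we have the relation $0=\Res_z(\pi_3G)=(1-\kappa)\rho\,\pi_3(\rho)$. Using $m\alpha=\beta+M/2$ and $\gamma_1=-M/2$, we find
\[
\pi_3(\rho)=\big(\beta(\alpha^2-\beta^2)-\alpha^2M+3\alpha\gamma_2+\gamma_3\big)\rho^3.
\]
All four terms in the bracket are negative. Therefore $\rho^4=0$.
\end{proof}

\section{The Chow ring of $\SH$}

In this section we prove Theorem \ref{thm:uniform}. By excision we may enlarge $\mu$, so assume $\mu\geq2$. Let $U$ be the open set corresponding to $\SH$. We use the following facts about simple singularities. They have corank at most $2$, and in corank $2$ the cubic term does not vanish on the kernel of the Hessian. All singular points of forms in $U$ have corank at most $\mu$ and multiplicity at most $\mu+1$.

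\subsection{The key proposition}

Let $\Lambda=\Q[u,\pi_1,\pi_3,\pi_5,\dots]$ be the graded polynomial ring on these symbols. It maps to $\CH^*_{\GL}(\Sigma)$ by $u\mapsto dh$ and $\pi_j\mapsto\pi_j(h)$.

\begin{proposition}\label{prop:key}
There is a homogeneous polynomial $W\in\Lambda[w]$, monic in $w$ and depending only on $\mu$, such that $W(\xi)=0$ in $\CH^*_{\GL}(K_U)$ for all $n$ and $d$.
\end{proposition}

\begin{proof}
For $1\leq k\leq\mu$, let $K_k\subseteq K_U$ be the locus of corank exactly $k$, which is smooth. It suffices to find such a polynomial $W_k$ with $W_k(\xi)=0$ on $K_k$. Indeed, by excision $W_k(\xi)$ then sends classes supported in corank $\geq k$ to classes supported in corank $\geq k+1$, and we may take $W=\prod_kW_k$.

On $K_k$ the kernel of the Hessian is a subbundle $N\subseteq T$ of rank $k$. Let $\nu_1,\dots,\nu_k$ be the Chern roots of $N^\vee$, each shifted by $u/2$. Since $T/N\cong(T/N)^\vee\otimes L$ and $\ell\subseteq N$, we have
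\begin{equation}\label{eq:nu}
\pi_j(h)=\sum_i\nu_i^j\quad(j\text{ odd}),\qquad\prod_i(\xi-\nu_i)=0.
\end{equation}

For $a\in\C^k$ define
\[
e_a=\prod_{I}\Big(u+\sum_iI_i\big(\nu_i-\tfrac u2\big)\Big)\in\Q[u,\nu],
\]
where the product is over the $I\in\Z_{\geq0}^k$ with $3\leq|I|\leq\mu+1$ and $\langle I,a\rangle\neq0$. Let $\mathfrak a$ be the ideal generated by the $e_a$, for all $a\neq0$ whose odd power sums vanish. The polynomial $e_a$ is nonzero at $(u,\nu)=(0,a)$. So the origin is the only common zero of $\mathfrak a$, $u$ and the odd power sums of $\nu$. By the graded Nakayama lemma, the ring
\[
\Q[u,\nu,w]\big/\big(\mathfrak a,\ \textstyle\prod_i(w-\nu_i)\big)
\]
is finite over $\Lambda$. Let $W_k$ be a homogeneous monic equation for $w$ over $\Lambda$. It depends only on $k$ and $\mu$. In view of \eqref{eq:nu}, it remains to show that the generators of $\mathfrak a$ vanish after some pullback that is injective on Chow groups.

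Replace $[K_k/\GL]$ by a smooth quasi-projective approximation \cite{EG}, then by the flag bundle of $N$, and then, by Jouanolou's trick, by an affine bundle with affine total space. Now all extensions of vector bundles split. Write $T=N\oplus N'$, with $N$ a sum of $k$ line bundles. We can also identify the neighborhood of order $\mu+1$ of the singular point with that of the zero section of $T$, and $\OO(d)$ on it with the pullback of $L$. The jet of $F$ becomes
\[
F_2+\dots+F_{\mu+1},\qquad F_j\in H^0(\Sym^jT^\vee\otimes L),
\]
where $F_2$ is a nondegenerate form on $N'$. Complete the square one degree at a time, as in the splitting lemma. This is possible globally because the base is affine. After that, $F_3,\dots,F_{\mu+1}$ involve only the coordinates $x_1,\dots,x_k$ of $N$. The coefficient of $x^I$ is a section of a line bundle with first Chern class $u+\sum I_i(\nu_i-u/2)$.

Let $a\neq0$ have vanishing odd power sums, so that $k\geq2$. We claim that the coefficients with $\langle I,a\rangle\neq0$ have no common zero. This implies that the top Chern class $e_a$ vanishes.

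Suppose that they all vanish at some point, and order the coordinates so that $|a_1|$ is maximal. Then $(j-1)a_1+a_i\neq0$ for all $j\geq3$ and all $i$, so no monomial $x_1^{j-1}x_i$ occurs in the jet. The local equation and its partial derivatives therefore vanish to order at least $\mu+1$ along the $x_1$-axis. Hence the Tjurina number exceeds $\mu$. The singularity is not simple either. This is clear if $k\geq3$. If $k=2$, then $a_2=-a_1$, so every cubic monomial has $\langle I,a\rangle\neq0$ and $F_3=0$. This contradicts the definition of $U$.
\end{proof}

\subsection{A universal ring}

Let $b=\deg W$. We now regard $m$ and $d$ as variables. Let $A$ be the localization of $\Q[m,d]$ at $d-1$ and at $(d-1)^j-(-1)^j$ for all $j\geq1$. This is a Noetherian ring, and each pair $(n,d)$ defines a point of $\operatorname{Spec}A$. Let $p_1,p_2,\dots$ be independent variables with $\deg p_j=j$, and put $p_0=m$. Define $\pi_j$ by \eqref{eq:pi}, and $G$ and $\Phi$ by the exponentials in \eqref{eq:G} and \eqref{eq:Phi}. Let $W(z,w)$ be obtained from $W$ by substituting $u=dz$ and $\pi_j=\pi_j(z)$. For $j\geq1$, set
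\[
T_j(z)=\Res_w\big(w^{j-1}W(z,w)\Phi(z,w)\big)\in A[p_1,p_2,\dots][z].
\]
This polynomial is homogeneous of degree $b+j$. Define the graded $A$-algebra
\[
\cR=A[p_1,p_2,\dots]\big/\big(\Res_z(z^iT_jG):i\geq0,\ j\geq1\big).
\]
By Proposition \ref{prop:key} and \eqref{eq:eta}, $T_j(h)=0$ on $\Sigma_U$. So \eqref{eq:principle} gives, for every $(n,d)$, a surjection from the fiber of $\cR$:
\begin{equation}\label{eq:surj}
\cR_{n,d}\twoheadrightarrow\CH^*(\SH).
\end{equation}

Let $l_j\in A$ be the coefficient of $z^{b+j}$ in $T_j$. Choose $J\geq1$ so that $l_1,\dots,l_J$ generate the ideal $(l_1,l_2,\dots)$, and put $r=b+J$. Both $b$ and $r$ depend only on $\mu$.

\begin{lemma}\label{lem:fg}
If $n\geq b$, then $l_j(n,d)\neq0$ for some $j\leq J$. For $j\leq J$, the $A[1/l_j]$-algebra $\cR[1/l_j]$ is generated by $p_1,\dots,p_r$.
\end{lemma}

\begin{proof}
Suppose that all $l_j$ vanish at $(n,d)$. Setting $z=1$ and $p_1=p_2=\dots=0$, we find that
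\[
\Big(\frac{w+\alpha}{w-\alpha}\Big)^m\frac{w-\beta}{w+\beta}
\]
becomes a polynomial after multiplication by a monic polynomial of degree $b$. It has a pole of order $m$ at $\alpha$, so $m\leq b$. This proves the first claim.

For the second, let $g_i$ be the coefficient of $z^{-i}$ in $G$. For $i>r$, the vanishing of the coefficient of $z^{b+j-i}$ in $T_jG$ expresses $l_jg_i$ through $p_1,\dots,p_{i-1}$. By \eqref{eq:G}, $g_i$ is a unit times $p_i$ plus a polynomial in $p_1,\dots,p_{i-1}$.
\end{proof}

\subsection{Two functional equations}

The next argument is in the spirit of the theorems stating that a solution of two independent difference equations is rational, see \cite{SS}. We need a quantitative statement, and we prove it directly.

\begin{lemma}\label{lem:count}
Let $O$ and $O'$ be cosets of $y^{\Z}$ in $\C^\times$, and let $c\neq0$. Then $x+x'=c$ has at most $8$ solutions in $O\times O'$.
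\end{lemma}

\begin{proof}
By symmetry, it suffices to show that at most $4$ solutions have $|x|\geq|x'|$. These satisfy $|x|\geq|c|/2$. Since $|y|\leq1/2$, at most $3$ of them have $|x|<4|c|$. For the others $3/4\leq|x'/x|\leq1$. This determines $x'/x$ within its coset, and hence determines $x$.
\end{proof}

\begin{proposition}\label{prop:artin}
If $n>b+r(8r^2+2)$, then $\cR_{n,d}$ has finite dimension for every $d\geq3$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:fg} the algebra is finitely generated, so it suffices to show that the origin is its only complex point. Fix a complex point $(p_1,p_2,\dots)\neq0$. Then $G\neq1$, and every $T_jG$ is a polynomial. By Lemma \ref{lem:fg}, $G$ is a rational function with at most $r$ poles, counted with multiplicity. Since $G(\infty)=1$, it has a pole $\rho\in\C$, say of order $o$. All $T_j$ vanish to order at least $o$ at $\rho$. In other words,
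\begin{equation}\label{eq:poly}
W(z,w)\Phi(z,w)\text{ is a polynomial in $w$ modulo }(z-\rho)^o.
\end{equation}

The product
\[
\chi(z)=z^m\prod_{i\geq0}G(z/y^i)^{-1}
\]
converges to a meromorphic function on $\PP^1\smallsetminus\{0\}$. Near infinity it equals $z^m\exp(-\sum_{j\geq1} p_j/jz^j)$. Hence the expressions for $G$ and $\Phi$ in terms of $\chi$, in \eqref{eq:G} and \eqref{eq:Phi}, remain valid. We reach a contradiction in each of three cases.

\emph{Case 1: $G$ has a pole $\rho\neq0$.} Put $c=-2\alpha\rho\neq0$. By \eqref{eq:poly}, $\Phi(\rho,w)$ is rational with at most $b$ poles. So
\[
H(x)=\chi(c-x)/\chi(x)
\]
is rational with at most $b+1$ poles. As $\chi$ is meromorphic at $c$, it is then also meromorphic at $0$. Thus $\chi$ is rational, and the orders $D(x)=\operatorname{ord}_x\chi$, for $x\in\C$, add up to $m$.

For $x\neq0$, the product formula shows that $D(x)\leq r$. It also shows that $D(x)>0$ is possible only on the cosets of $y^{\Z}$ that contain a pole of $G$, and there are at most $r$ of these. By Lemma \ref{lem:count}, both $D(x)$ and $D(c-x)$ are positive for at most $8r^2+2$ values of $x$, counting $0$ and $c$. Since $x$ and $c-x$ are not both zero, the smaller of the two orders is at most $r$. Therefore
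\begin{align*}
m&=\sum_x\max\big(D(x)-D(c-x),0\big)+\sum_x\min\big(D(x),D(c-x)\big)\\
&\leq(b+1)+r(8r^2+2),
\end{align*}
as the first sum counts the poles of $H$. This contradicts the assumption on $n$.

\emph{Case 2: the only pole of $G$ is a simple pole at $0$.} Then $G=1-q/z$ with $q\neq0$. By \eqref{eq:poly}, the function $H(w)=\chi(-w)/\chi(w)$ is rational, and by \eqref{eq:G},
\[
\frac{H(w/y)}{H(w)}=\frac{G(-w)}{G(w)}=\frac{w+q}{w-q}.
\]
Add up the orders of both sides over the coset $qy^{\Z}$, which does not contain $-q$. The left side gives $0$ and the right side gives $-1$.

\emph{Case 3: $G$ has a pole of order $o\geq2$ at $0$.} Let $\theta=\chi'/\chi$. By \eqref{eq:poly}, both
\begin{align*}
\partial_w\log\Phi(0,w)&=-\theta(-w)-\theta(w),\\
\partial_z\log\Phi(0,w)&=\alpha\big(\theta(w)-\theta(-w)\big)-2\beta/w
\end{align*}
are rational. So $\theta$ is rational. Then $G'/G=y^{-1}\theta(z/y)-\theta(z)$ has residue zero at $0$. But this residue is $-o$.
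\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Fix $j\leq J$. By Lemma \ref{lem:fg}, each graded piece of $\cR[1/l_j]$ is a finite $A[1/l_j]$-module. Let $Z_i\subseteq\operatorname{Spec}A[1/l_j]$ be the union of the supports of the pieces of degrees $i+1,\dots,i+r$. This set is closed. Since the generators have degree at most $r$, a point lies outside $Z_i$ exactly when its fiber vanishes in all degrees greater than $i$. The $Z_i$ thus form a decreasing chain, which becomes constant at some index $N_j$. Every fiber of finite dimension then vanishes above degree $N_j$.

Together with Lemma \ref{lem:fg}, Proposition \ref{prop:artin} and \eqref{eq:surj}, this gives the bound $\max_jN_j$ for all $n>b+r(8r^2+2)$ and all $d\geq3$. For each of the finitely many remaining $n$, we use that $\SH$ is open in $\mathsf{MH}^{\mu+1}_{n,d}$. By Theorem \ref{thm:mult}, for $d>2\mu+2$ its Chow ring vanishes above a degree that does not depend on $d$.
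\end{proof}

\subsection{Bounded corank is not enough}

\begin{proposition}\label{prop:corank}
Let $n\geq3$, and let $U$ be the locus of forms all of whose singular points have corank at most $2$. Then $p_2^j\neq0$ in $R_U$ whenever $2j\leq n+1$.
\end{proposition}

\begin{proof}
Resolve the complement of $U$ by choosing a $3$-plane in the kernel of the Hessian. By Pragacz's pushforward formula \cite{Pra}, the classes pushed forward to $\Sigma$ form the ideal generated by the Schur functions $Q_{(i,j,k)}(\tau)$ with $i>j>k>0$. The $Q$-functions are polynomials in odd power sums, and
\[
Q_{(i,j,k)}=Q_iQ_{(j,k)}-Q_jQ_{(i,k)}+Q_kQ_{(i,j)}.
\]
So every relation in $R_U$ has the form $\Res_z(fG)$ with $f\in(\pi_1,\pi_3,\dots)^2$.

Define a graded homomorphism $\Q[c]=\Q[p_1,\dots,p_m]\to\Q[v]/(v^{m+1})$ by sending $p_j$ to $0$ for odd $j$ and to $-2v^j/(1-y^j)$ for even $j$. It sends $G$ to $1-v^2/z^2$, and each $\pi_j$ with $j$ odd to a multiple of $z$. Hence it kills all relations. It sends $p_2$ to a nonzero multiple of $v^2$.
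\end{proof}

\section{Complete families}

\subsection{Stability}

We need our hypersurfaces to be stable in the sense of geometric invariant theory. Criteria of this kind are known, see for example \cite{Park}. We include an elementary proof, using a count of partial derivatives as in \cite{Ben}.

\begin{lemma}\label{lem:stable}
A hypersurface $X=V(F)$ is stable in each of the following cases:
\begin{enumerate}
\item[(i)] all multiplicities are at most $k$, and $d>k(n+1)$;
\item[(ii)] all singular points are isolated of corank at most $k$, and $(n-k)(d-2)>2k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. By the Hilbert--Mumford criterion, there are coordinates $x_i$ and weights $-1=\omega_0\leq\dots\leq\omega_n$ with sum zero such that every monomial of $F$ has nonnegative weight. Note that $\omega_n\leq n$. In case (i), $F$ has a monomial divisible by $x_0^{d-k}$. Its weight is at most $-(d-k)+kn<0$, a contradiction.

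In case (ii), let $P_v$ be the span of the first $v+1$ coordinate points, and let $a$ be maximal with $\omega_a=-1$. Suppose first that $X$ has a singular point on $P_a$. We may take it to be $P_0$. The Hessian there has a nonzero principal minor of size at least $n-k$. So the indices of this minor have a permutation $i\mapsto i'$ with $\omega_i+\omega_{i'}\geq d-2$. This gives
\[
1=\omega_1+\dots+\omega_n\geq(n-k)(d-2)/2-k>1.
\]

Suppose now that $X$ has no singular point on $P_a$. If $\partial F/\partial x_i$ is not identically zero on $P_v$, then $\omega_i+(d-1)\omega_v\geq0$. At least $a+1$ partial derivatives are nonzero on $P_a$, so $\omega_{n-a}\geq d-1$. As the singular locus is finite, at least $v$ of them are nonzero on $P_v$. So $\omega_{n+1-v}+(d-1)\omega_v\geq0$ for $1\leq v\leq n$. It follows that all terms of
\[
2=\sum_{v=1}^n(\omega_v+\omega_{n+1-v})
\]
are nonnegative. The terms with $v=a+1$ and $v=n-a$ are both greater than $1$, and if these indices coincide the term is at least $4$. This is again a contradiction.
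\end{proof}

\subsection{Proof of Theorem \ref{thm:complete}}

After an alteration, we may assume that the base $B$ is smooth and projective and that the family comes from a map $B\to[U/\GL]$. Suppose that all points of $U$ are stable. Then the number of moduli is the dimension of the image of $B$ in the GIT quotient. An ample class on this quotient pulls back to an element of degree one in $R_U$. So if $R_U$ vanishes above degree $N$, the family has at most $N$ moduli.

\emph{(i)} By Lemma \ref{lem:stable}, all points of $\SH$ are stable, except for finitely many pairs $(n,d)$. Now apply Theorem \ref{thm:uniform}. For each of the finitely many exceptional pairs, the number of moduli is at most $\dim S$.

\emph{(ii)} Plane cubics have at most one modulus. In all other cases, Lemma \ref{lem:stable}(ii) applies with $k=0$, and Theorem \ref{thm:nodal} gives the bound. The GIT quotient of cubic surfaces is a projective fourfold, in which the nodal surfaces form the complement of one point \cite{MFK}. A general ample divisor misses this point, and a finite cover of that divisor carries a family.

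\emph{(iii)} Suppose that $d\geq4$ and that there is a complete family with three moduli. The discriminant defines an ample divisor on the GIT quotient, so the singular fibers have at least two moduli. Passing to a subfamily and an alteration, we obtain a family with two moduli over a smooth projective surface, with a marked node whose branches are ordered. On this surface $\rho^2>0$, with $\rho$ as in \eqref{eq:gamma}.

Let $\psi_1$ and $\psi_2$ be the classes of the cotangent lines of the two branches. Normalizing at the marked node gives a family of stable pointed curves, so $\psi_1$ and $\psi_2$ are nef \cite[Chapter XIV]{ACG}. They are also the Chern roots of $T^\vee$. Since the Hessian is nondegenerate, $\pi_1(h)=0$, that is, $h=\rho$. For $n=2$, formula \eqref{eq:gamma} gives $\gamma_1=-(d-3)$ and $\gamma_2=-(d-3)(d+1)$. The Euler sequence now yields
\begin{align*}
\psi_1+\psi_2&=p_1-3h=-d\rho=-u,\\
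\psi_1^2+\psi_2^2&=p_2-2hp_1+3h^2=-d(d-4)\rho^2.
\end{align*}
For $d\geq5$ this contradicts nefness.

For $d=4$ it gives $\psi_1^2=\psi_2^2=0$ and $\psi_1\psi_2>0$. Restrict $F$ to the tangent line of the first branch. If the general restriction is nonzero, with order $j$ at the node, then its leading coefficient shows that $j\psi_1+u=(j-1)\psi_1-\psi_2$ is effective. But this class has negative intersection with $\psi_1$. So the tangent line is a component of every fiber. It then carries exactly three nodes, which forces $\psi_1=0$, a contradiction. \qed

\medskip
We do not know whether complete families of nodal plane curves with two moduli exist.

\appendix
\section{On the cycle map}\label{app}

In the appendix to \cite{CUY}, Aumonier proves that the cycle map of $\mathsf{NH}_{2,d}$ is injective for $d=4$ and $d\geq6$, and leaves $d=5$ open. A standard weight argument covers all cases.

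\begin{proposition}
The cycle maps of $\NH$, and of $\MH$ for $d\geq k$, are injective.
\end{proposition}

\begin{proof}
In both cases $Z=S\smallsetminus U$ is the image of a proper equivariant map from a vector bundle $Y$ over a flag variety. Approximate $\mathrm{BGL}$ by a Grassmannian, and replace each space by the associated bundle over it. Then the cycle maps of $S$ and $Y$ are isomorphisms, and both spaces have pure cohomology.

The kernel of $H^*(S)\to H^*(U)$ is the image of the Borel--Moore homology of $Z$. By strictness, it is already the image of the lowest weight part. A proper surjection is surjective on the lowest weight part of Borel--Moore homology (\cite[\S8.2]{Del}, \cite[\S7]{Jan}). So the kernel is the image of $H^*(Y)=\CH^*(Y)$, which is also the kernel of $\CH^*(S)\to\CH^*(U)$.
\end{proof}

\begin{thebibliography}{CUY}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba and P. Griffiths. \emph{Geometry of Algebraic Curves, Volume II}. Springer, 2011.

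\bibitem[AL]{AL} K. Ascher and D. Lee. Chow and cohomology rings of moduli stacks of plane quartics. arXiv:2605.20045.

\bibitem[Ben]{Ben} O. Benoist. Quelques espaces de modules d'intersections compl\`etes lisses qui sont quasi-projectifs. \emph{J. Eur. Math. Soc.} 16, 2014.

\bibitem[BGK]{BGK} A. Berdnikov, A. Gorinov and N. Konovalov. Conical resolutions and cohomology of the moduli spaces of nodal hypersurfaces. arXiv:1402.5946.

\bibitem[COP]{COP} S. Canning, D. Oprea and R. Pandharipande. The Chow ring of the moduli space of degree 2 quasi-polarized K3 surfaces. Preprint, 2023.

\bibitem[CUY]{CUY} A. Cela, A. Urundolil Kumaran and X. Yan. The Chow ring of the stack of plane nodal curves. With an appendix by A. Aumonier. Preprint, 2024.

\bibitem[Del]{Del} P. Deligne. Th\'eorie de Hodge III. \emph{Publ. Math. IH\'ES} 44, 1974.

\bibitem[DG]{DG} M. Dolgikh and A. Gorinov. The rational cohomology ring of the moduli space of GIT-stable plane quartic curves, and of the space of their equations. arXiv:2611.41202.

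\bibitem[Dia]{Diaz} S. Diaz. A bound on the dimensions of complete subvarieties of $\mathcal M_g$. \emph{Duke Math. J.} 51, 1984.

\bibitem[DL]{DL} A. Di Lorenzo. Intersection theory on moduli of smooth complete intersections. \emph{Math. Z.} 304, 2023.

\bibitem[EG]{EG} D. Edidin and W. Graham. Equivariant intersection theory. \emph{Invent. Math.} 131, 1998.

\bibitem[FR]{FR} L. Feh\'er and R. Rim\'anyi. Calculation of Thom polynomials for group actions. arXiv:math/0009085.

\bibitem[Jan]{Jan} U. Jannsen. \emph{Mixed Motives and Algebraic K-Theory}. Lecture Notes in Math. 1400, Springer, 1990.

\bibitem[Kaz]{Kaz} M. Kazarian. Thom polynomials for Lagrange, Legendre, and critical point function singularities. \emph{Proc. London Math. Soc.} 86, 2003.

\bibitem[Loo]{Loo} E. Looijenga. On the tautological ring of $\mathcal M_g$. \emph{Invent. Math.} 121, 1995.

\bibitem[MFK]{MFK} D. Mumford, J. Fogarty and F. Kirwan. \emph{Geometric Invariant Theory}, third edition. Springer, 1994.

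\bibitem[Par]{Park} S. G. Park. The GIT stability and Hodge structures of hypersurfaces via minimal exponent. Preprint, 2025.

\bibitem[Pra]{Pra} P. Pragacz. Enumerative geometry of degeneracy loci. \emph{Ann. Sci. \'Ecole Norm. Sup.} 21, 1988.

\bibitem[SS]{SS} R. Sch\"afke and M. Singer. Consistent systems of linear differential and difference equations. \emph{J. Eur. Math. Soc.} 21, 2019.

\end{thebibliography}

\end{document}
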